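\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nverts}[1]{\lvert\operatorname{vert}(#1)\rvert}

\begin{document}

\title[Quantitative Helly numbers and the dimension]{Tight dependence on the dimension for quantitative Helly numbers of the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(\Z^n,k)$ be the least $t$ such that every finite family of convex sets with exactly $k$ common integer points has a subfamily of at most $t$ sets with the same property. Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge proved that $c(\Z^n,k)$ has order $k^{(n-1)/(n+1)}$ for fixed $n$. Their lower and upper bounds have coefficients of about $1/(2n)$ and $(3n)^{5n}$.

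We show that the correct coefficient is linear in the dimension: one has $c(\Z^n,k)=\Theta(n\cdot k^{(n-1)/(n+1)})$, with absolute constants, for all $n\ge2$ and $k\ge n^{16n}$. The number $16$ cannot be replaced by any number below $1/2$. For all $k$, we show that $k+c(\Z^n,k)$ lies between $(k^{2/(n+1)}+1/200)^{(n+1)/2}$ and $(k^{1/(n+1)}+40)^{n+1}$. Consequently, the coefficient is subexponential in $n$ if and only if $k$ is superexponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider finitely many convex sets in $\R^n$ whose intersection contains no point of $\Z^n$. By a theorem of Doignon~\cite{Doignon}, also found by Bell~\cite{Bell} and Scarf~\cite{Scarf}, at most $2^n$ of the sets suffice to certify this. We study how the quantitative form of this theorem, due to Aliev, Bassett, De~Loera and Louveaux~\cite{ABDL}, depends on the dimension.

\begin{defn}[Quantitative Helly number]
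For $n\in\N$ and $k\in\N_0$, let $c(\Z^n,k)$ be the least $t$ with the following property. Every finite family of convex sets in $\R^n$ whose intersection contains exactly $k$ integer points has a subfamily of at most $t$ sets whose intersection contains exactly $k$ integer points.
\end{defn}

Bell's argument gives $c(\Z^n,k)\le(k+2)^n$. Aliev et al.~\cite{ABDL} proved a bound linear in $k$, which implies
\begin{equation}\label{eqLinear}
c(\Z^n,k)\le(k+1)2^n.
\end{equation}
Chestnut, Hildebrand and Zenklusen~\cite{CHZ} improved this to $2^nk\exp(-\Omega(\log^{1/7}k))$ and showed that $c(\Z^n,k)=\Omega(k^{\frac{n-1}{n+1}})$ for fixed $n$. Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge~\cite[Thm.~4]{AGPSW} settled the order in $k$ by proving
\begin{equation}\label{eqOld}
\big\lfloor(k/(2n))^{\frac1{n+1}}\big\rfloor^{n-1}\le c(\Z^n,k)\le(3n)^{5n}\cdot k^{\frac{n-1}{n+1}}.
\end{equation}
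They asked how $c(\Z^n,k)$ behaves when $n$ and $k$ vary together. In view of \eqref{eqOld}, this is a question about the coefficient
\[
\rho(n,k):=c(\Z^n,k)\big/k^{\frac{n-1}{n+1}}\qquad(k\in\N).
\]
For large $k$, the bounds above only place it between about $1/(2n)$ and $(3n)^{5n}$.

\subsection*{Our contribution.}
We show that $\rho(n,k)$ has order $n$ once $k\ge n^{16n}$. We begin with bounds that hold for every $k$.

\begin{thm}\label{thmAll}
Let $n\ge2$ and $k\in\N$. Then
\[
\Big(k^{\frac2{n+1}}+\frac1{200}\Big)^{\frac{n+1}2}\le k+c(\Z^n,k)\le\Big(k^{\frac1{n+1}}+40\Big)^{n+1}.
\]
\end{thm}

The upper bound in \eqref{eqOld} rests on the theorem of Andrews~\cite{Andrews} that an $n$-dimensional integral polytope $P$ has at most $\alpha(n)\vol(P)^{\frac{n-1}{n+1}}$ vertices; see \cite{BL,Dillon,KS} for other proofs. The value $\alpha(n)=(3n)^{4n}$ is obtained in \cite{AGPSW}, and the standard simplex shows that $\alpha(n)$ must be superexponential. For polytopes of polynomially large lattice width, we show that a linear factor suffices.

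\begin{thm}\label{thmWide}
There is an absolute constant $C$ such that, for $n\ge2$, every integral polytope $P\subseteq\R^n$ of lattice width greater than $10^8n^{31/2}$ satisfies
\[
\nverts{P}\le Cn\cdot\vol(P)^{\frac{n-1}{n+1}}.
\]
\end{thm}

These two theorems lead to our main result.

\begin{thm}\label{thmMain}
There is an absolute constant $C$ such that, for all $n\ge2$ and $k\ge n^{16n}$,
\[
\frac n{400}\cdot k^{\frac{n-1}{n+1}}\le c(\Z^n,k)\le Cn\cdot k^{\frac{n-1}{n+1}}.
\]
The lower bound holds for every $k\in\N$.
\end{thm}

The difficulty is that the usual packing and covering arguments lose factors exponential in $n$. We avoid them by a differencing argument. If a set in convex position is intersected with a translate of itself and then projected along the translation vector, the result is again in convex position. This yields a recursion in which the loss at step $j$ enters the final bound only to the power $2^{-j}$. The upper bound in Theorem~\ref{thmAll} has a separate proof, which compares the entropies of residues modulo consecutive integers.

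\subsection*{Applications.}
Theorems~\ref{thmAll} and~\ref{thmMain} show how the coefficient passes from exponential to linear growth.

\begin{cor}\label{corRegimes}
Let $k=k(n)\in\N$ and let $n\to\infty$.
\begin{itemize}
\item[(i)] One has $\rho(n,k)=2^{o(n)}$ if and only if $k^{1/n}\to\infty$.
\item[(ii)] If $k\ge n^n$, then $\rho(n,k)=O(n^{17})$.
\item[(iii)] If $k^{1/n}=o(\sqrt n)$, then $\rho(n,k)/n\to\infty$.
\end{itemize}
\end{cor}

By (iii), the threshold in Theorem~\ref{thmMain} is optimal up to the constant in the exponent. As a by-product, the proof also gives the uniform bound $\rho(n,k)\le C2^n$ proposed in \cite[Question~2]{AGPSW}.

By \cite[Cor.~6 and Thm.~7]{AGPSW}, our bounds also describe the largest number of integer points on the boundary of a strictly convex body with $k$ interior integer points, and the largest number of facets of an inclusion-maximal polyhedron with $k$ interior integer points.

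\subsection*{Open questions}
Our results do not determine $c(\Z^n,k)$ up to a constant factor for $k<n^{16n}$. We conjecture that the lower bound in Theorem~\ref{thmAll} has the right form throughout, that is,
\[
\big(k+c(\Z^n,k)\big)^{\frac2{n+1}}\le k^{\frac2{n+1}}+C
\]
with an absolute constant $C$. Theorem~\ref{thmMain} proves this for $k\ge n^{16n}$. The conjecture would lower the threshold in Theorem~\ref{thmMain} to $n^{n/2}$. We have not tried to optimize the number $16$.

\subsection*{Structure, notation and terminology}
Section~\ref{sectAll} contains the proof of Theorem~\ref{thmAll}, and Section~\ref{sectDiff} the differencing argument. Theorems~\ref{thmWide} and~\ref{thmMain} are proved in Sections~\ref{sectWide} and~\ref{sectMain}.

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The Euclidean unit ball is $\B$, logarithms are natural, and $C$ denotes absolute constants that may change from line to line. A finite set is \emph{in convex position} if each of its points is a vertex of its convex hull. The \emph{lattice width} of $P$ is the minimum of $\max_{x,y\in P}\langle u,x-y\rangle$ over $u\in\Z^n\setminus\{0\}$. A polytope is \emph{integral} if its vertices lie in $\Z^n$. For such a polytope we put
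\[
G(P):=|P\cap\Z^n|\qquad\text{and}\qquad X(P):=G(P)-\nverts{P}.
\]
We work with $c(\Z^n,k)$ through its polytopal description \cite[Thm.~2]{AGPSW}, which can be written as
\begin{equation}\label{eqPolytopal}
k+c(\Z^n,k)=\max\{G(P): P\subseteq\R^n\text{ an integral polytope},\ X(P)\le k\}.
\end{equation}

\section{Bounds for all $n$ and $k$}\label{sectAll}
\noindent
This section proves Theorem~\ref{thmAll}. The following lemma lets us use examples whose number of non-vertex integer points differs from $k$.

\begin{lem}\label{lemBlocks}
Let $c=c(\Z^n,k)$ and $b=k+c+1$. Every integral polytope $P\subseteq\R^n$ with $G(P)\ge b$ satisfies $\nverts{P}\le\frac{2c}{k+1}X(P)$.
\end{lem}

\begin{proof}
Order $P\cap\Z^n$ by a generic linear function. A block of $b$ consecutive points is the set of all integer points of its convex hull. By \eqref{eqPolytopal}, at least $k+1$ of them are not vertices of this hull, and hence not vertices of $P$. So at most $c$ of them are vertices of $P$. Let $r=\lfloor G(P)/b\rfloor\ge1$. There are $r$ disjoint blocks, and $2r$ blocks suffice to cover $P\cap\Z^n$. Thus $X(P)\ge r(k+1)$ and $\nverts{P}\le2rc$.
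\end{proof}

As in \cite{AGPSW}, our examples come from a paraboloid. We place it over a lattice obtained by the greedy construction of Rogers~\cite{Rogers}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmAll}]
Let $m=n-1$. There is a lattice $\Lambda\subseteq\R^m$ with minimum distance at least $1$ and covering radius $\mu\le2$. Indeed, start with $\Z^m$. If some $p\in\frac12\Lambda$ has distance at least $1$ from $\Lambda$, replace $\Lambda$ by $\Lambda\cup(\Lambda+p)$. This halves the determinant and keeps the minimum distance at least $1$, so the process stops. At that point $\mu\le\mu/2+1$.

Let $b,c$ be as in Lemma~\ref{lemBlocks}, and put $\beta=b^{2/(n+1)}$ and $h=32\beta$. We identify $\Lambda\times\Z$ with $\Z^n$. For $y\in\R^m$, the set
\[
\{(x,i)\in\Lambda\times\Z: 0\le i\le h-|x-y|^2\}
\]
consists of all lattice points of its convex hull $P_y$. Let $N_y(t)$ be the number of $x\in\Lambda$ with $|x-y|^2\le t$.

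The highest point $(x,i)$ of each non-empty column is a vertex of $P_y$. To see this, note that a point $(x',i')$ of another column satisfies
\[
i'+2\langle x-y,x'-x\rangle\le h-|x-y|^2-|x'-x|^2\le h-|x-y|^2-1<i.
\]
Therefore $\nverts{P_y}\ge N_y(h)$ and $X(P_y)\le\sum_{i\ge1}N_y(h-i)$.

For $t\ge0$, the mean of $N_y(t)$ over $y\in\R^m/\Lambda$ is proportional to $t^{m/2}$. So the mean of $N_y(h-i)$ is at most $\exp(-im/(2h))$ times the mean of $N_y(h)$. Summing over $i\ge1$, we find $y$ with
\[
\nverts{P_y}\ge\big(\exp(m/(2h))-1\big)X(P_y).
\]
The balls of radius $2$ around the points counted by $N_y(h/2)$ cover a ball of radius $\sqrt{h/2}-2\ge\sqrt{h/8}$. Hence $G(P_y)\ge\frac h2(h/32)^{m/2}\ge b$. In particular $X(P_y)>0$, and Lemma~\ref{lemBlocks} gives
\[
\frac b{k+1}=1+\frac c{k+1}\ge\frac{1+\exp(m/(2h))}2\ge\exp\Big(\frac m{128\beta}\Big).
\]
Since $m/(n+1)\ge1/3$ and $\beta\ge1$, it follows that
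\[
(k+1)^{\frac2{n+1}}\le\beta\exp\Big(-\frac1{192\beta}\Big)\le(k+c+1)^{\frac2{n+1}}-\frac1{200}.
\]
By concavity of $t\mapsto t^{2/(n+1)}$, also $(k+c)^{\frac2{n+1}}-k^{\frac2{n+1}}\ge\frac1{200}$.
\end{proof}

Two points that are congruent modulo $q$ have further integer points between them; this is the starting point of \cite{Bell,CHZ,Doignon}. We must keep the points arising from different residue classes from coinciding too often, and we do so by looking at them modulo $q-1$. We write $\Ent$ for Shannon entropy.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmAll}]
Let $P$ be an integral polytope, $a=G(P)$ and $R=a^{1/(n+1)}$. By \eqref{eqPolytopal}, we have to show $X(P)^{1/(n+1)}\ge R-40$. We may assume $R>40$. Then $a>2^n$, so $X(P)>0$ by parity. Put $\alpha=\nverts{P}/a$ and $\ell=-\log(1-\alpha)$. Since $X(P)^{1/(n+1)}=R\exp(-\ell/(n+1))$, it suffices to prove $\ell\le40(n+1)/R$. This is clear if $\alpha\le1/R$, so assume $\alpha>1/R$.

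Let $U$ be uniformly distributed on $P\cap\Z^n$, and let $H_q=\Ent(U\bmod q)$. Put $Q=\lfloor R/8\rfloor\ge R/10$. A residue class modulo $Q$ splits into $2^n$ classes modulo $2Q$, so $H_{2Q}-H_Q\le n\log2$. Hence there is $q\in\{Q+1,\ldots,2Q\}$ with
\[
H_q-H_{q-1}\le7n/R.
\]
Given $U$, choose $U'$ uniformly among the integer points of $P$ congruent to $U$ modulo $q$. The pair $(U,U')$ is exchangeable, and
\[
Y:=\frac{(q-1)U+U'}q
\]
is an integer point of $P$ with $Y\equiv U'\pmod{q-1}$. This common residue is a function of $Y$ and also a function of $U'$. Consequently,
\begin{equation}\label{eqEntropy}
\Ent(Y)\ge H_{q-1}+\Ent(Y\mid U')=H_{q-1}+\Ent(U\mid U')=H_{q-1}+\log a-H_q\ge\log a-\frac{7n}R.
\end{equation}

The point $Y$ can be a vertex only if $U=U'$, which has probability at most $q^n/a\le1/(4R)\le\alpha/4$. Let $\beta=\sqrt{1-\alpha}$. Give weight $\beta/(1+\beta)$ to each vertex and weight $1$ to every other integer point of $P$. The total weight is $a\beta$. Gibbs' inequality and $\alpha\le\min\{1,\ell\}$ yield
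\[
\Ent(Y)\le\log(a\beta)+\frac\alpha4\log\Big(1+\frac1\beta\Big)\le\log a-\frac\ell2+\frac\alpha4\Big(\log2+\frac\ell2\Big)\le\log a-\frac\ell5.
\]
Together with \eqref{eqEntropy}, this gives $\ell\le35n/R$.
\end{proof}

\section{An upper bound for sets in convex position}\label{sectDiff}
\noindent
In this section, we compare a set in convex position with the set of integer points near it. Fix a convex body $K\subseteq\R^n$. For $x\in\interior(K)$, let
\[
M(x):=(K-x)\cap(x-K),
\]
so that $x+M(x)$ is the Macbeath region of $x$. Let $\|\cdot\|_x$ be the norm with unit ball $M(x)$. The first lemma is standard; compare~\cite{ELR}.

\begin{lem}\label{lemMacbeath}
If $\|y-x\|_x\le r<1$, then $(1-r)M(x)\subseteq M(y)\subseteq(1+r)M(x)$.
\end{lem}

\begin{proof}
Write $y=x+rw$ with $w\in M(x)$. The inclusions follow from the identities
\[
y\pm(1-r)u=r(x+w)+(1-r)(x\pm u),\qquad x\pm\frac u{1+r}=\frac{(y\pm u)+r(x-w)}{1+r}.\qedhere
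\]
\end{proof}

\begin{lem}\label{lemProject}
Let $Y$ be in convex position and let $u\ne0$. Then the projection along $u$ maps $Y\cap(Y-u)$ injectively onto a set in convex position.
\end{lem}

\begin{proof}
Suppose that $y\in Y\cap(Y-u)$ and that $y+tu$ is a convex combination of other points of this set. Then $t\ne0$, and both $y+tu$ and $y+(t+1)u$ lie in $\conv(Y)$. If $t<0$, then $y$ lies strictly between $y+tu$ and $y+u$. If $t>0$, then $y+u$ lies strictly between $y$ and $y+(t+1)u$. Both are impossible.
\end{proof}

We regard nonnegative functions on $\Z^n$ as measures and call them \emph{symmetric} if they are even. In the next proposition, $\kappa_v$ describes a random short step from $v$, and condition (C) says that nearby points choose their steps consistently.

\begin{prop}\label{propDiff}
Let $V\subseteq\Z^n\cap\interior(K)$ be in convex position, let $L\ge1$ and $0<\gamma\le1$, and put
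\[
W:=\Z^n\cap\bigcup_{v\in V}\big(v+\tfrac12M(v)\big).
\]
Assume that there are symmetric measures $\nu_x$ $(x\in W)$ and $\kappa_v$ $(v\in V)$ on $\Z^n$ such that:
\begin{itemize}
\item[(A)] $\nu_x(\Z^n)\le1$, and $\nu_x(d)\le1/L$ for every $d\in\Z^n$;
\item[(B)] $\kappa_v(\Z^n)\ge\gamma$, and $\kappa_v$ is supported in $M(v)/L$;
\item[(C)] $\kappa_v\le\nu_x$ for every integer point $x\in v+\frac12M(v)$.
\end{itemize}
Then $|V|\le C(\gamma)|W|/L^2$, where $C(\gamma)$ depends only on $\gamma$.
\end{prop}

The repeated passage to intersections with translates in the proof follows the pattern of van der Corput differencing and of Szemer\'edi's cube lemma~\cite{Szemeredi}.

\begin{proof}
Put $\eta=\gamma^2/8$. Since $V\subseteq W$, we may assume $L\ge\max\{40,1/\eta\}$.

Let $N(v)=\Z^n\cap(v+\frac1{10}M(v))$, and write $v\sim v'$ if $N(v)$ meets $N(v')$. In this case Lemma~\ref{lemMacbeath} gives $M(v)\subseteq2M(v')$, and hence $N(v)\subseteq v'+\frac12M(v')$. Let $\bar\kappa_v$ be the pointwise maximum of the $\kappa_{v'}$ with $v'\sim v$, and let $\lambda_v=\bar\kappa_v*\bar\kappa_v$. By (C),
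\begin{equation}\label{eqLambda}
\lambda_v\le\nu_x*\nu_x\qquad\text{for all }x\in N(v).
\end{equation}
Thus $\lambda_v$ has mass at most $1$ and values at most $1/L$. It is supported in $4M(v)/L$.

\emph{Step 1: Configurations.}
A \emph{configuration of level $j$} consists of a $j$-dimensional linear subspace $E$, a set $V'\subseteq V$, and nonnegative weights $w$ on $V'$ and $\omega$ on $W$, such that:
\begin{itemize}
\item[(a)] the projection $\pi\colon\R^n\to\R^n/E$ maps $V'$ injectively onto a set in convex position;
\item[(b)] for each $v\in V'$, the space $E$ is spanned by integer vectors in $4M(v)/L$, and $\lambda_v(E)\le(2-2^{-j})\eta$;
\item[(c)] $w(v)\le\omega(x)$ for all $v\in V'$ and $x\in N(v)$.
\end{itemize}
Let $\alpha_j\ge0$ be the least number such that
\[
L^{j+2}\,w(V')\le\alpha_j\,\omega(W)
\]
for all configurations of level $j$. It is finite by (c). Taking $E=\{0\}$, $V'=V$ and unit weights, we see that it suffices to bound $\alpha_0$ in terms of $\gamma$.

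By (b), every $v\in V'$ satisfies $\kappa_v(E)^2\le\lambda_v(E)\le\gamma^2/4$, so
\begin{equation}\label{eqOutside}
\kappa_v(\Z^n\setminus E)\ge\gamma/2.
\end{equation}
In particular, $\alpha_n=0$. We now bound $\alpha_j$ in terms of $\alpha_{j+1}$. Fix a configuration of level $j<n$ with $\Omega:=\omega(W)>0$.

Put $\beta_j=(80(j+8))^j$ and $f=\lceil L^j/\beta_j\rceil\le L^j$. For each $v\in V'$, there is a set
\[
F_v\subseteq\Z^n\cap(v+E)\cap\big(v+\tfrac1{20}M(v)\big)
\]
of $f$ points whose pairwise $\|\cdot\|_v$-distances exceed $16/L$. If $L<80j$, then $f=1$ and this is trivial. Otherwise, take a maximal set with this separation. By (b), every point of $v+E$ is within $2j/L$ of an integer point of $v+E$. So the balls of radius $(16+2j)/L$ around the chosen points cover the ball of radius $1/40$ around $v$ in $v+E$, and comparing volumes shows that there are at least $f$ points. The sets $F_v$ are disjoint by (a). Let $S=f\,w(V')$.

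\emph{Step 2: A dichotomy in planes.}
Let $Z=\conv(V')+E$. For $y\in\Z^n$, let $T_y$ be the set of $e\in\Z^n\setminus E$ such that the interval $\{t\in\R:y+te\in Z\}$ is non-empty and has an endpoint in $[-1,1]$. For $v\in V'$, $x\in F_v$ and $d,e\in\Z^n\setminus E$, consider the closed convex set
\[
D=\{(s,t)\in\R^2:x+sd+te\in Z\}.
\]
It contains the origin and does not depend on the choice of $x\in F_v$. Call $(d,e)$ \emph{isolating} for $v$ if $D\subseteq(-1,1)^2$.

If $(d,e)$ is not isolating, then $e'\in T_{x+d'}$ for one of the eight pairs $(d',e')$ of the form $(\pm d,\pm e)$ or $(\pm e,\pm d)$. Otherwise, $D$ would contain every side of the square $[-1,1]^2$ that it meets. It meets one side, so it would contain all four. But then $x\pm d\in Z$, which contradicts (a).

Since $\kappa_v$ is symmetric, \eqref{eqOutside} now gives
\begin{equation}\label{eqSplit}
\frac{\gamma^2}4S\le\Sigma_1+8\Sigma_2,
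\end{equation}
where, with $(v,x)$ ranging over $v\in V'$ and $x\in F_v$,
\[
\Sigma_1=\sum_{(v,x)}w(v)\sum_{(d,e)\text{ isolating}}\kappa_v(d)\kappa_v(e),\qquad
\Sigma_2=\sum_{(v,x)}w(v)\sum_{y\in\Z^n}\kappa_v(y-x)\kappa_v(T_y).
\]

For a nonzero term of $\Sigma_1$ and integers $0\le s,t\le L/40$, the point $z=x+sd+te$ lies in $N(v)$. So the term is at most $\omega(z)\nu_z(d)\nu_z(e)$. Because $(d,e)$ is isolating and all sets $F_{v'}$ lie in $Z$, the triple $(z,d,e)$ determines $s,t,x$ and $v$. Hence
\begin{equation}\label{eqSigmaOne}
\Sigma_1\le1600\,\Omega/L^2.
\end{equation}

\emph{Step 3: Cauchy--Schwarz.}
For $y\in\Z^n$, put
\[
\xi(y)=\sum_{(v,x)}\sqrt{w(v)}\,\kappa_v(y-x).
\]
Let $\tau(y)$ be the maximum of $w(v)\kappa_v(T_y)$ over the $v$ that contribute to $\xi(y)$, or $0$ if there are none. Since $\kappa_v(T_y)\le1$, we have
\begin{equation}\label{eqCS}
\Sigma_2^2\le\Big(\sum_y\sqrt{\tau(y)}\,\xi(y)\Big)^2\le\sum_y\tau(y)\cdot\sum_y\xi(y)^2.
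\end{equation}
If $v$ contributes to $\xi(y)$, then $\|y-v\|_v\le3/40$. So for $e$ in the support of $\kappa_v$ and integers $0\le t\le L/40$, the point $z=y+te$ lies in $N(v)$, and $w(v)\kappa_v(e)\le\omega(z)\nu_z(e)$. An interval has at most two endpoints, so for given $(z,e)$ there are at most six integers $t$ with $e\in T_{z-te}$. Therefore
\begin{equation}\label{eqTau}
\sum_y\tau(y)\le240\,\Omega/L.
\end{equation}

\emph{Step 4: Passing to the next level.}
Any $v,v'$ contributing to the same $\xi(y)$ satisfy $v\sim v'$. Expanding the square and using $2\sqrt{w(v)w(v')}\le w(v)+w(v')$, we get
\begin{equation}\label{eqSquare}
\sum_y\xi(y)^2\le\sum_{(v,x)}w(v)\sum_{(v',x'):\,v'\sim v}\lambda_v(x'-x).
\end{equation}
For given $v,x,v'$, at most one $x'\in F_{v'}$ gives a nonzero term, because such a point satisfies $\|x'-x\|_{v'}\le8/L$.

Call a $(j+1)$-dimensional subspace $E'\supseteq E$ \emph{heavy} for $v$ if $\lambda_v(E'\setminus E)>2^{-j-1}\eta$. The sets $E'\setminus E$ are disjoint, so there are at most $2^{j+1}/\eta$ heavy subspaces. By (a), each of them contains $v'-v$ for at most one $v'\in V'\setminus\{v\}$. Thus the terms of \eqref{eqSquare} in which $v'=v$, or in which $E+\R(v'-v)$ is heavy for $v$, sum to at most $(1+2^{j+1}/\eta)S/L$.

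We group the other terms by $u=x'-x\notin E$. Let $V_u$ be the set of $v\in V'$ such that $\lambda_v(u)>0$, $\pi(v+u)\in\pi(V')$, and $E+\R u$ is not heavy for $v$. The subspace $E+\R u$, the set $V_u$ and the weights
\[
v\mapsto w(v)\lambda_v(u),\qquad x\mapsto\omega(x)(\nu_x*\nu_x)(u)
\]
form a configuration of level $j+1$. Indeed, (a) follows from Lemma~\ref{lemProject}, (b) from the definition of $V_u$, and (c) from \eqref{eqLambda}. Since $(v,x,u)$ determines $(v',x')$, these terms sum to at most
\[
f\sum_u\sum_{v\in V_u}w(v)\lambda_v(u)\le\frac{f\alpha_{j+1}}{L^{j+3}}\sum_{x\in W}\omega(x)\sum_u(\nu_x*\nu_x)(u)\le\frac{\alpha_{j+1}\Omega}{L^3}.
\]

\emph{Step 5: The recursion.}
Put $\sigma=SL^2/\Omega$. Combining \eqref{eqSplit}--\eqref{eqSquare} with the two estimates of Step~4, we obtain
\[
\frac{\gamma^2}4\sigma\le1600+8\sqrt{240\big((1+2^{j+1}/\eta)\sigma+\alpha_{j+1}\big)}.
\]
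Hence $\sigma\le C'(2^j+\sqrt{\alpha_{j+1}})$, where $C'\ge1$ depends only on $\gamma$. As $L^j\le\beta_jf$, the numbers $\bar\alpha_j=\max\{1,\alpha_j\}$ satisfy $\bar\alpha_j\le C'2^{j+1}\beta_j\sqrt{\bar\alpha_{j+1}}$ and $\bar\alpha_n=1$. It follows that
\[
\log\bar\alpha_0\le\sum_{j=0}^\infty2^{-j}\log\big(C'2^{j+1}\beta_j\big).
\]
The series converges, and its sum depends only on $\gamma$.
\end{proof}

\section{An upper bound for polytopes of large width}\label{sectWide}
\noindent
In this section, we deduce Theorem~\ref{thmWide} from Proposition~\ref{propDiff}. We use four known facts about a convex body $K\subseteq\R^n$.
\begin{itemize}
\item Some affine image of $K$ has its centroid at the origin, contains $\B$ and is contained in $n\B$ \cite[Thm.~4.1]{KLS}.
\item (Blaschke--Santal\'o; see \cite{Schneider}.) If the centroid of $K$ is the origin, then the polar body $K^\circ$ satisfies $\vol(K)\vol(K^\circ)\le\vol(\B)^2$.
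\item (Flatness; \cite[Ch.~VII, Thm.~8.3]{Barvinok}.) If $K\cap\Z^n=\emptyset$, then $K$ has lattice width at most $n^{5/2}$.
\item (Van der Corput; see \cite{GL}.) If $K=-K$, then $K$ contains at least $2^{-n}\vol(K)/\det\Lambda$ points of any full-rank lattice $\Lambda$.
\end{itemize}
We cut space into small cubes and choose the steps in each cube according to the average curvature of $P$ there. The total cost is estimated in the way one usually bounds affine surface area by the volume product.

\begin{proof}[Proof of Theorem~\ref{thmWide}]
\emph{Step 1: Normalization.}
Let $D$ be the volume of the given polytope. Apply an affine map so that $P$ has centroid $0$ and $\B\subseteq P\subseteq n\B$. Then $\Z^n$ becomes a translate $\Gamma$ of a lattice $\Lambda$, and $D=\vol(P)/\det\Lambda$. Proposition~\ref{propDiff} is affinely invariant, so it applies with points in $\Gamma$ and measures on $\Lambda$.

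Put $s_0=10^{-8}n^{-12}$. Every closed ball of radius $s_0$ meets $\Gamma$, since otherwise flatness would bound the lattice width of $P$ by $n^{7/2}/s_0=10^8n^{31/2}$. So the Voronoi cell of $\Lambda$ lies in $s_0\B$. It follows that $D\ge s_0^{-n}$. Also, the Voronoi cells of the points of $P\cap\Gamma$ cover $(1-s_0)P$, so
\begin{equation}\label{eqCount}
|P\cap\Gamma|\ge(1-s_0)^nD\ge D/2.
\end{equation}
Put
\[
\eps=D^{-\frac2{n+1}}\le s_0\qquad\text{and}\qquad L=\sqrt{s_0/\eps}\ge1.
\]
We have to show $\nverts{P}\le Cn\eps D$.

\emph{Step 2: Cubes and ellipsoids.}
Let $\phi(x)=\min\{t\ge0:x\in tP\}$. This function is convex and $1$-Lipschitz, and its subgradients lie in $P^\circ$. Its distributional Hessian $\nabla^2\phi$ is a measure with positive semidefinite values. Let $h=1/(5n^2)$, and for $p\in\R^n$ define
\[
Q_i(p)=p+\Big(1+\frac in\Big)[-h,h]^n\quad(0\le i\le3),\qquad
A(p)=\frac1{n^2}I+\frac{\nabla^2\phi(Q_3(p))}{\vol(Q_3(p))}.
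\]
The derivative of $\phi$ along any line increases by at most $2$ in total. So the diagonal entries of $A(p)$ are at most $n^{-2}+1/h\le6n^2$, and $\det A(p)\le(6n^2)^n$.

The matrix $A$ is the Hessian of the strictly convex function that sends $p$ to $|p|^2/(2n^2)$ plus the mean of $\phi$ on $Q_3(p)$. The gradient of this function is Lipschitz and injective. Since $\B\subseteq nP^\circ$, it maps $P^+:=(1+1/n)P$ into $3P^\circ$. By the area formula,
\[
\int_{P^+}\det A(p)\,dp\le3^n\vol(P^\circ).
\]
Define
\[
\delta(p)=16\,(\det A(p))^{\frac1{n+1}}\Big(\frac{\det\Lambda}{\vol(\B)}\Big)^{\frac2{n+1}},\qquad
B_p=\{e\in\Lambda:\langle A(p)e,e\rangle\le\delta(p)\}.
\]
H\"older's inequality, the Blaschke--Santal\'o inequality and $\vol(P^+)\le3\vol(P)$ give
\begin{equation}\label{eqSantalo}
\int_{P^+}\delta(p)\,dp\le16\Big(\frac{\det\Lambda}{\vol(\B)}\Big)^{\frac2{n+1}}\big(3^n\vol(P^\circ)\big)^{\frac1{n+1}}\big(3\vol(P)\big)^{\frac n{n+1}}\le144\,\eps\vol(P).
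\end{equation}
Since $\det\Lambda/\vol(\B)\le n^n/D$, we also have $\delta(p)\le100n^4\eps$. As $\langle A(p)e,e\rangle\ge|e|^2/n^2$, this implies
\begin{equation}\label{eqRadius}
B_p\subseteq r\B,\qquad\text{where }r:=10n^3\sqrt\eps\ \text{ satisfies }\ 160Lr\le h/n.
\end{equation}
Van der Corput's theorem gives
\begin{equation}\label{eqSize}
|B_p|\ge2^{-n}\delta(p)^{\frac n2}\Big(\frac{16}{\delta(p)}\Big)^{\frac{n+1}2}\ge\frac{2^{n+2}}{10n^2\sqrt\eps}.
\end{equation}

Tile $\R^n$ by the cubes $Q_0(p)$, with $p$ in a translate of $2h\Z^n$, and let $J$ be the set of centers of the tiles that meet $P$. These tiles lie in $P^+$. By \eqref{eqSantalo} and averaging, we can choose the translate so that
\begin{equation}\label{eqGrid}
(2h)^n|J|\le3\vol(P)\qquad\text{and}\qquad(2h)^n\sum_{p\in J}\delta(p)\le144\,\eps\vol(P).
\end{equation}

\emph{Step 3: Second differences.}
For $p\in J$ and $\ell\ge0$, put
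\[
g_{p,\ell}(x)=\frac1{|B_p|}\sum_{e\in B_p}\phi(x+\ell e)-\phi(x),\qquad\psi_p=s_0+g_{p,160L}.
\]
Since $B_p=-B_p$, the function $g_{p,\ell}(x)$ is nonnegative. It is $2$-Lipschitz in $x$, convex in $\ell$, and zero for $\ell=0$. For $0<t\le1$, homogeneity gives $g_{p,\ell}(x)=g_{p,t\ell}(tx)/t\le g_{p,\ell}(tx)$. Thus
\begin{equation}\label{eqDilate}
\psi_p(x)\le\psi_p(tx)\qquad(0<t\le1).
\end{equation}
If $|u|\le h/n$, then
\begin{align*}
\int_{Q_2(p)}\big(\phi(x+u)+\phi(x-u)-2\phi(x)\big)\,dx
&=\int_{-1}^1(1-|\tau|)\big\langle\nabla^2\phi(Q_2(p)+\tau u)u,u\big\rangle\,d\tau\\
&\le\vol(Q_3(p))\,\langle A(p)u,u\rangle.
\end{align*}
By \eqref{eqRadius}, this applies to $u=160Le$ with $e\in B_p$. Using $\vol(Q_3(p))\le21(2h)^n$, \eqref{eqGrid} and $L^2\eps=s_0$, we obtain
\begin{equation}\label{eqPsi}
\sum_{p\in J}\int_{Q_2(p)}\psi_p\le Cs_0\vol(P).
\end{equation}

Fix $t\in[1-1/n,1]$, to be chosen at the end. To each vertex $v$ of $P$, assign a center $p\in J$ with $tv\in Q_0(p)$, and then the least $s\in\{s_0,2s_0,4s_0,\ldots\}$ with $g_{p,2L}(v)\le s/8$. This partitions the vertices into sets $V_{p,s}$. We will apply Proposition~\ref{propDiff} to each non-empty $V_{p,s}$ with the body
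\[
K=(1+s)P\cap t^{-1}Q_1(p).
\]
Let $W_{p,s}\subseteq\Gamma$ be the corresponding set $W$.

\emph{Step 4: The measures.}
Fix $p$ and $s$, and write $B=B_p$. For $x\in W_{p,s}$ and $e\in B$, let
\[
B(x,e)=B\cap\big(e+2M(x)/L\big).
\]
We define $\nu_x$ as follows. For every $e\in B$ and $e'\in B(x,e)$, put mass
\[
\frac1{2|B|\,(L+|B(x,e)|)}
\]
on each of $e'-e$ and $e-e'$, adding up masses at coinciding points. The total mass is at most $1$, and each point receives at most $2|B|$ contributions. So (A) holds.

Now let $v\in V_{p,s}$, and let $\theta$ be a subgradient of $\phi$ at $v$. The function
\[
\chi(u)=\phi(v+u)-1-\langle\theta,u\rangle
\]
is convex and nonnegative. Call $e\in B$ \emph{good} if $\chi(2Le)+\chi(-2Le)\le s/2$. The mean of the left-hand side over $B$ is $2g_{p,2L}(v)\le s/4$, so at least half of $B$ is good.

The values of $\langle\theta,\cdot\rangle$ on $B$ lie in $[-r,r]$. Cover this interval by consecutive half-open intervals $I_1,\ldots,I_m$ of length $s/(2L)$, with $m\le4rL/s+1$. By \eqref{eqSize},
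\[
Lm\le\frac{4r}\eps+L\le\frac{41n^3}{\sqrt\eps}\le\frac{103n^5}{2^n}|B|\le C|B|.
\]
Let $b_i$ be the number of good $e$ with $\langle\theta,e\rangle\in I_i$. Let $a_i$ be the number of all $e\in B$ for which $\langle\theta,e\rangle$ is within $3s/L$ of $I_i$. Then $\sum_ib_i\ge|B|/2$ and $\sum_ia_i\le14|B|$.

To define $\kappa_v$, take every $i$ and every ordered pair of good $e,e'$ with values in $I_i$, and put mass $1/(2|B|(L+a_i))$ on each of $e'-e$ and $e-e'$. By Cauchy--Schwarz, the total mass is
\[
\sum_{i=1}^m\frac{b_i^2}{|B|(L+a_i)}\ge\frac{|B|}{4(Lm+14|B|)}\ge\gamma
\]
for an absolute constant $\gamma>0$. For such a pair and $u=L(e'-e)$, convexity gives $\chi(\pm u)\le s/2$. Also $|\langle\theta,u\rangle|\le s/2$, so $\phi(v\pm u)\le1+s$. By \eqref{eqRadius}, $t(v\pm u)\in Q_1(p)$. Thus $u\in M(v)$, which proves (B).

Finally, let $x\in\Gamma\cap(v+\frac12M(v))$. Lemma~\ref{lemMacbeath} gives $M(v)\subseteq2M(x)\subseteq3M(v)$. By the first inclusion, every pair $(e,e')$ used for $\kappa_v$ is also used for $\nu_x$. Every $u\in M(v)$ satisfies $1\pm\langle\theta,u\rangle\le\phi(v\pm u)\le1+s$. So the second inclusion gives $|B(x,e)|\le a_i$ whenever $\langle\theta,e\rangle\in I_i$. This proves (C), and Proposition~\ref{propDiff} yields
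\begin{equation}\label{eqApplied}
\nverts{P}\le\frac C{L^2}\sum_{p,s}|W_{p,s}|.
\end{equation}

\emph{Step 5: Counting the sets $W_{p,s}$.}
Let $x=v+u\in W_{p,s}$, where $v\in V_{p,s}$ and $u\in M(v)$. The numbers $\phi(v\pm u)$ are at most $1+s$ and their sum is at least $2$, so $|\phi(x)-1|\le s$. Let $y$ be a point of the Voronoi cell of $x$. Then $|y-x|\le s_0$, and hence $|\phi(y)-1|\le2s$ and $ty\in Q_2(p)$.

We claim that $\psi_p(y)\ge s$. This is clear for $s=s_0$. If $s>s_0$, then $g_{p,2L}(v)>s/16$ by minimality, so $g_{p,80L}(v)\ge5s/2$. Averaging the inequality
\[
2\phi(v+80Le)\le\phi(x+160Le)+\phi(v-u)
\]
over $e\in B_p$ gives $g_{p,160L}(x)\ge5s-2s=3s$. Hence $\psi_p(y)\ge3s-2s_0\ge s$, as claimed.

Substituting $z=ty$, and using \eqref{eqDilate} and $t^{-n}\le4$, we get
\[
|W_{p,s}|\det\Lambda\le4\vol\{z\in Q_2(p):|\phi(z)-t|\le2s,\ \psi_p(z)\ge s\}.
\]
We average the right-hand side over $t\in[1-1/n,1]$. For fixed $z$, the condition $|\phi(z)-t|\le2s$ has probability at most $4ns$. The admissible values $s\le\psi_p(z)$ sum to at most $2\psi_p(z)$. So by \eqref{eqPsi}, there is a choice of $t$ with
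\[
\sum_{p,s}|W_{p,s}|\le\frac{32n}{\det\Lambda}\sum_{p\in J}\int_{Q_2(p)}\psi_p\le Cns_0D.
\]
For this $t$, \eqref{eqApplied} gives $\nverts{P}\le Cns_0D/L^2=Cn\eps D$.
\end{proof}

\section{Tight bounds for large $k$}\label{sectMain}
\noindent
It remains to prove Theorem~\ref{thmMain} and Corollary~\ref{corRegimes}. As in \cite{AGPSW}, we treat polytopes of small width by slicing. In the following form, the induction loses nothing in the constant.

\begin{lem}\label{lemSlice}
There is an absolute constant $C_0$ such that, for every $n\in\N$, every integral polytope $P\subseteq\R^n$ and every real $R\ge2\cdot10^8n^{31/2}$,
\[
\nverts{P}\le C_0n\Big(\frac{G(P)}{R^2}+R^{n-1}\Big).
\]
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=1$ holds for $C_0\ge2$. Let $n\ge2$. If the lattice width of $P$ exceeds $10^8n^{31/2}$, then Theorem~\ref{thmWide} and \eqref{eqCount} give $\nverts{P}\le C_0n\,G(P)^{\frac{n-1}{n+1}}$ for a suitable absolute $C_0$. The last factor is at most $R^{n-1}$ if $G(P)\le R^{n+1}$, and at most $G(P)/R^2$ otherwise.

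In the remaining case, the integer points of $P$ lie in at most $R$ parallel lattice hyperplanes. Let $P_i$ be the convex hull of those in the $i$-th hyperplane. Every vertex of $P$ is a vertex of some $P_i$. By induction,
\[
\nverts{P}\le\sum_iC_0(n-1)\Big(\frac{G(P_i)}{R^2}+R^{n-2}\Big)\le C_0n\Big(\frac{G(P)}{R^2}+R^{n-1}\Big).\qedhere
\]
\end{proof}

For the rest of the section, let $R=k^{1/(n+1)}$. Theorem~\ref{thmAll} then reads
\begin{equation}\label{eqRho}
R^2\Big(\Big(1+\frac1{200R^2}\Big)^{\frac{n+1}2}-1\Big)\le\rho(n,k)\le R^2\Big(\Big(1+\frac{40}R\Big)^{n+1}-1\Big).
\end{equation}
In particular,
\begin{equation}\label{eqMiddle}
\rho(n,k)\le CnR\qquad\text{whenever }R\ge n/2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By \eqref{eqRho} and Bernoulli's inequality, $\rho(n,k)\ge(n+1)/400$ for every $k\in\N$.

Now let $k\ge n^{16n}$, so that $R\ge n^{16n/(n+1)}$. If $R<\max\{2\cdot10^8n^{31/2},\sqrt{2C_0n}\}$, then $n$ and $R$ are bounded by absolute constants, and \eqref{eqMiddle} gives the assertion. Otherwise, let $c=c(\Z^n,k)$ and let $P$ attain the maximum in \eqref{eqPolytopal}. Then $G(P)=k+c$ and $\nverts{P}\ge c$. Lemma~\ref{lemSlice} yields
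\[
c\le C_0n\Big(\frac{k+c}{R^2}+R^{n-1}\Big)\le\frac c2+2C_0n\cdot k^{\frac{n-1}{n+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corRegimes}]
If $k<n^{16n}$, then $R\le n^{16}$. So Theorem~\ref{thmMain} and \eqref{eqRho} give, for all $n\ge2$ and $k\in\N$,
\[
R^2\Big(\exp\Big(\frac{n+1}{500R^2}\Big)-1\Big)\le\rho(n,k)\le Cn^{32}\exp\Big(\frac{40(n+1)}R\Big).
\]
This implies (i) and (iii). If $k\ge n^n$, then $R\ge n/2$, so (ii) follows from \eqref{eqMiddle} and Theorem~\ref{thmMain}.
\end{proof}

The last display also gives $\rho(n,k)\le C2^n$ for $R\ge100$. For $R<100$, that bound follows from \eqref{eqLinear}.

\end{document}
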